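\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathbf{o}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\PVor}{\mathrm{Vor}^{\bullet}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\X}{X^{(\lambda)}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\title{\textsc{When do low-intensity Poisson--Voronoi diagrams converge?\\
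An exact criterion, with a focus on CAT(0) spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Achille and Khezeli proved that the \emph{nuclei} of a low-intensity Poisson--Voronoi diagram on a proper measured metric space converge if and only if the volume function is log-regularly-varying with positive index and large balls equidistribute in the horoboundary. They deduced convergence of the \emph{diagrams} under an extra nondegeneracy assumption. We remove this assumption. We show that the two conditions are not necessary for convergence of the diagrams, even in the Euclidean plane, and we give a condition that is necessary and sufficient on every proper space. Finally, we prove that on every cocompact CAT(0) space the two original conditions do characterize convergence of the diagrams to a nontrivial limit. They are also necessary on a Hadamard manifold with an arbitrary measure of bounded growth ratio, if the limit has a vertex.
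\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\paragraph{Ideal Poisson--Voronoi Tessellations.}
When the intensity of a Poisson point process tends to zero, its points leave every compact set, but its Voronoi diagram can have a nontrivial limit. Such a limit is an \dfn{ideal Poisson--Voronoi tessellation (IPVT)}. The phenomenon was observed on trees and on the hyperbolic plane in \cite{Bhu19,BCP}, and convergence on hyperbolic spaces was proved in \cite{DCELU}. Limits of the intensity measures were identified for higher rank symmetric spaces in \cite{FMW}, with an application to the fixed price problem, and recently for polyhedral Finsler metrics in \cite{DRW26}. The general convergence problem was taken up by D'Achille and Khezeli \cite{DK26}, and the present paper strengthens their main theorem.

Throughout, $(E,d)$ is a proper metric space, $\oo\in E$, and $\mu$ is a Radon measure with $\mu(E)=\infty$. We write $B_r(x)$ for the closed ball, $B_r\coloneqq B_r(\oo)$, $F_x(r)\coloneqq\mu(B_r(x))$ and $F\coloneqq F_\oo$. The \dfn{nuclei} form a Poisson point process $\X$ of intensity $\lambda\mu$. The \dfn{direction} of $z\in E$ is the function $d_z\coloneqq d(\cdot,z)-d(\oo,z)$, a point of the horocompactification $\bar E$. Let $\mu^x_r$ be the law of $d_z$ when $z$ is sampled from the normalized restriction of $\mu$ to $B_r(x)$. The conditions of \cite{DK26} are:
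\begin{enumerate}[label=(\roman*)]
\item there is $b\in(0,\infty)$ such that $F(r+t)/F(r)\to e^{bt}$ as $r\to\infty$, for all $t\in\R$;
\item $\mu^\oo_r$ converges weakly, as $r\to\infty$, to a probability measure $\nu_0$.
\end{enumerate}
By \cite[Theorem~1.2]{DK26}, they hold if and only if $\X$ converges, after a deterministic shift, to a nontrivial point process $\Phi$ of horofunctions. In that case $\Phi$ is Poisson with intensity proportional to $\nu_0\otimes e^{b\delta}d\delta$. The same theorem gives convergence of the diagrams $\Vor(\X)$ if, in addition, $\Phi$ is a.s.\ \emph{nondegenerate}, meaning that each cell is the closure of the set where its nucleus is strictly the nearest. This is verified in \cite{DK26} for non-branching CAT(0) spaces.

For the diagrams themselves, two questions remain. Are (i) and (ii) sufficient on their own? Are they necessary?

\paragraph{Sufficiency.}
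Our first result answers the first question. It also shows that (i) and (ii) are already forced by the two nuclei $\X_1,\X_2$ nearest to $\oo$, where ties are broken uniformly at random.

\begin{theorem}[\textsc{Full Convergence Without Nondegeneracy}]\label{thm:main}
On any $(E,\oo,\mu)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item conditions \textup{(i)} and \textup{(ii)} hold;
\item as $\lambda\downarrow0$, the direction of $\X_1$ converges in law, and the gap $d(\oo,\X_2)-d(\oo,\X_1)$ converges in law to a finite random variable which is not a.s.\ zero.
\end{enumerate}
In this case $\Phi$ is a.s.\ nondegenerate, and $\Vor(\X)$ converges in law to $\Vor(\Phi)$, jointly with the shifted nuclei.
\end{theorem}

Since (b) involves no shift, (i) and (ii) remain necessary for convergence of the nuclei when random shifts are allowed, as in \cite{DCELU}. Theorem~\ref{thm:main} also gives convergence of the diagrams for all the $L^1$ and $L^\infty$ products for which (i) and (ii) are checked in \cite[Section~5.4]{DK26}.

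\paragraph{An Exact Criterion.}
In general, the answer to the second question is negative. This is so even under the growth bound
\begin{equation}\label{G}
\limsup_{r\to\infty}F(r+1)/F(r)<\infty.\tag{G}
\end{equation}

\begin{prop}[\textsc{Diagrams Can Converge Without Their Nuclei}]\label{prop:counter}
There is a diffuse measure on the Euclidean plane which satisfies \eqref{G} and violates both \textup{(i)} and \textup{(ii)}, and for which $\Vor(\X)$ converges in law to a random pair of half-planes.
\end{prop}

To get a necessary and sufficient condition, we replace balls by Voronoi flowers. For $R>0$ and $\zz=(z_1,\dots,z_k)\in E^k$, the \dfn{flower} of $\zz$ is
\[
W_R(\zz)\coloneqq\bigl\{y\in E:\ d(x,y)\le\min\nolimits_i d(x,z_i)\text{ for some }x\in B_R\bigr\}.
\]
Call $\zz$ \dfn{$R$-visible} if $z_1,\dots,z_k\in W_R(\zz)$, that is, if all $k$ cells of $\Vor(\zz)$ meet $B_R$. The \dfn{trace} $\tr_R\T$ of a diagram $\T$ is the multiset of the nonempty sets $C\cap B_R$, $C\in\T$. Let $\mathcal S_{R,k}$ be the compact space of multisets of $k$ nonempty compact subsets of $B_R$, with the Hausdorff topology. Define a finite measure on $\mathcal S_{R,k}$ by
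\[
Q^s_{R,k}(A)\coloneqq s^{-k}\,\mu^{\otimes k}\bigl\{\zz\ R\text{-visible}:\ \mu(W_R(\zz))\le s,\ \tr_R\Vor(\zz)\in A\bigr\}.
\]

\begin{theorem}[\textsc{Exact Criterion for Convergence of Diagrams}]\label{thm:flower}
On any $(E,\oo,\mu)$, the diagrams $\Vor(\X)$ converge in law as $\lambda\downarrow0$ if and only if, for Lebesgue-almost every $R>0$:
\begin{enumerate}[label=(\alph*)]
\item for each $k\ge1$, $Q^s_{R,k}$ converges weakly as $s\to\infty$ to a finite measure $Q_{R,k}$, and
\item the total masses of the measures $Q_{R,k}$, $k\geq 1$, add up to $1$.
\end{enumerate}
In this case, for almost every $R$, the trace of the IPVT on $B_R$ has law $\sum_kQ_{R,k}$.
\end{theorem}

No growth or nondegeneracy assumption is made here. The criterion is less explicit than (i) and (ii), but it is the starting point for the next three theorems, which recover these two conditions from the limit.

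\paragraph{Necessity.}
In Proposition~\ref{prop:counter}, the cells do not reveal the directions of their nuclei. On connected spaces satisfying \eqref{G}, this is essentially the only obstruction. Let $\PVor(\X)$ be the \dfn{pointed diagram}, in which every cell is labelled by the direction of its nucleus. It does not record how far the nuclei are.

\begin{theorem}[\textsc{Full Convergence of Pointed Diagrams}]\label{thm:pointed}
If $E$ is connected, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item conditions \textup{(i)} and \textup{(ii)} hold, and $\nu_0$ is not a Dirac mass;
\item \eqref{G} holds, and $\PVor(\X)$ converges in law to a limit which, with positive probability, has two cells with different directions.
\end{enumerate}
\end{theorem}

In nonpositive curvature we can read the directions from the unlabelled cells. We call $(E,\mu)$ \dfn{cocompact} if the group of $\mu$-preserving isometries acts cocompactly. The group need not be discrete or unimodular. A diagram is \dfn{trivial} if it has only one cell.

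\begin{theorem}[\textsc{Cocompact CAT(0) Spaces}]\label{thm:cat0}
Let $(E,\mu)$ be a cocompact CAT(0) space. Then $\Vor(\X)$ converges in law to a limit which is not a.s.\ trivial if and only if \textup{(i)} and \textup{(ii)} hold.
\end{theorem}

This covers symmetric spaces of noncompact type, cocompact Euclidean buildings and CAT(0) cube complexes, and universal covers of closed nonpositively curved manifolds. On manifolds, symmetry can be replaced by the presence of a \emph{vertex}, a point where $n+1$ cells meet in general position (Definition~\ref{def:vertex}).

\begin{theorem}[\textsc{Hadamard Manifolds}]\label{thm:hadamard}
Let $E$ be a Hadamard manifold of dimension $n\ge2$, and let $\mu$ be any measure satisfying \eqref{G}. If $\Vor(\X)$ converges in law to a diagram which a.s.\ has a vertex, then \textup{(i)} and \textup{(ii)} hold.
\end{theorem}

Section~\ref{sec:ex} shows that cocompactness and the CAT(0) condition cannot be dropped from Theorem~\ref{thm:cat0}, and that \eqref{G} and the vertex cannot be dropped from Theorem~\ref{thm:hadamard}. We do not know whether Theorem~\ref{thm:cat0} extends to all cocompact geodesic spaces.

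\paragraph{Related Ideas.}
We work in the framework of \cite{DCELU,FMW,DK26}. Voronoi flowers and their volumes are classical in Euclidean stochastic geometry, see \cite{MZ96}. Karamata's theorem was applied to a Poissonized sample in \cite{AF00}, to decide when the probability of a tie for the maximum converges (see also \cite{BES95}). Theorem~\ref{thm:flower} is a geometric extension of that argument. Theorem~\ref{thm:pointed} is similar in spirit to Yellott's characterization of the Gumbel law in choice theory \cite{Yel77}. Tessellations of the type $\Vor(\Phi)$ also occur in the theory of max-stable fields \cite{DoKa18}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:def} fixes the topologies and recalls two classical tools. Theorems~\ref{thm:main} and~\ref{thm:flower} are proved in Section~\ref{sec:general}, Theorem~\ref{thm:pointed} in Section~\ref{sec:pointed}, and Theorems~\ref{thm:cat0} and~\ref{thm:hadamard} in Section~\ref{sec:cat0}. Section~\ref{sec:ex} contains the proof of Proposition~\ref{prop:counter} and further examples. We end with open questions in Section~\ref{sec:problems}.

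\section{Voronoi Diagrams of Measured Metric Spaces}\label{sec:def}

\subsection{Nuclei, Diagrams and Pointed Diagrams}

The space $\bar E$ is the closure of $\{d_z:z\in E\}$ for locally uniform convergence. It is compact and metrizable, and it consists of $1$-Lipschitz functions vanishing at $\oo$. The set of accumulation points of $d_z$ as $z\to\infty$ is denoted by $\partial E$. We identify $(\theta,\delta)\in\bar E\times\R$ with the function $\theta+\delta$, and we call $\theta$ its direction and $\delta$ its \dfn{delay}. The shift by $t$ is the map $\iota_t(z)\coloneqq d(\cdot,z)-t$.

As in \cite{DK26}, shifted nuclei and their intensities are Radon measures on $H\coloneqq\bar E\times[-\infty,\infty)$, with the vague topology. Poisson processes converge in law if and only if their intensities converge.

A sequence $\Phi=(f_i)_{i\ge1}$ in $\bar E\times\R$ is \dfn{admissible} if $f_i(\oo)\to+\infty$. Then $m_\Phi\coloneqq\min_if_i$ is $1$-Lipschitz. The cells and the strict cells of $\Phi$ are
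\[
C_i\coloneqq\{f_i=m_\Phi\},\qquad C_i^\circ\coloneqq\{f_i<f_j\text{ for all }j\ne i\}.
\]
We call $\Phi$ \dfn{nondegenerate} if $C_i=\overline{C_i^\circ}$ for all $i$. The Lipschitz property gives
\begin{equation}\label{eq:local}
C_i\cap B_R\ne\emptyset\quad\Longrightarrow\quad f_i(\oo)\le m_\Phi(\oo)+2R.
\end{equation}

Let $\mathcal F$ be the space of nonempty closed subsets of $E$ with the Fell topology. For compact $K$, the set $\{C:C\cap K\neq\emptyset\}$ is compact, and every compact subset of $\mathcal F$ lies in such a set. A \dfn{diagram} is a locally finite counting measure on $\mathcal F$ whose atoms, the cells, cover $E$. Cells are always counted with multiplicity.

Diagrams carry the vague topology, which is the one used to define the IPVT in \cite{DK26}. The number of cells containing a given point is upper semicontinuous, so a limit of diagrams is a diagram. Let $N_R(x)$ be the number of cells meeting $B_R(x)$. A family of random diagrams is tight if and only if $N_R(\oo)$ is tight for every $R$.

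Pointed diagrams are defined in the same way on $\bar E\times\mathcal F$. The diagram $\Vor(\Phi)$ consists of the nonempty cells $C_i$, and $\PVor(\Phi)$ consists of the corresponding pairs $(\theta_i,C_i)$. Neither depends on the shift. The next lemma is a variant of \cite[Theorem~2.3]{DCELU}; see also \cite[Section~3.1]{DK26}.

\begin{lem}[\textsc{Stability of Cells}]\label{lem:stable}
Let $\Phi_n\to\Phi$ vaguely on $H$, all of these being admissible. Then $(\PVor(\Phi_n))_n$ is relatively compact. Each of its accumulation points has the form $\{(\theta_i,C_i'):C_i'\neq\emptyset\}$, where the $C_i'$ are closed and $C_i^\circ\subseteq C_i'\subseteq C_i$ for all $i$. In particular, $\PVor(\Phi_n)\to\PVor(\Phi)$ if $\Phi$ is nondegenerate.
\end{lem}

\begin{proof}
Enumerate $\Phi_n=(f_i^n)_i$ so that $f_i^n\to f_i$ for each $i$, and so that for each $T$ the indices with $f^n_i(\oo)\le T$ stay bounded as $n\to\infty$. By \eqref{eq:local}, only a fixed finite set of indices matters on a given ball. Along a subsequence, the cell of $f_i^n$ converges for each $i$ to a closed set $C_i'$, possibly empty. Weak inequalities pass to the limit, so $C_i'\subseteq C_i$. A point of $C_i^\circ$ lies in the cell of $f_i^n$ for all large $n$, so $C_i^\circ\subseteq C_i'$.
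\end{proof}

\begin{lem}[\textsc{Product Limits}]\label{lem:product}
Assume \textup{(ii)}. Let $t_n\to\infty$, and suppose that $\lambda_nF(t_n+s)\to V(s)$ at all continuity points of a finite, nondecreasing, right-continuous function $V$. Then $\lambda_n(\iota_{t_n})_*\mu\to\nu_0\otimes dV$ on $H$, where $dV([-\infty,s])\coloneqq V(s)$.
\end{lem}

\begin{proof}
For continuous $\phi$ on $\bar E$, the integral of $\phi(\theta)1_{\{\delta\le s\}}$ equals $\lambda_nF(t_n+s)\,\mu^\oo_{t_n+s}(\phi)$. At continuity points of $V$ this tends to $V(s)\nu_0(\phi)$, which implies vague convergence.
\end{proof}

\subsection{Two Classical Tools}

We use the multivariate \emph{Mecke formula} \cite[Theorem~4.4]{LP17}. For a Poisson process $\Pi$ of intensity $\nu$ and a function $h\geq0$, summing over ordered $k$-tuples of distinct points of $\Pi$ (counted with multiplicity),
\[
\EE\sum_{\zz}h(\zz,\Pi\setminus\zz)=\int\EE\,h(\zz,\Pi)\,\nu^{\otimes k}(d\zz).
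\]
We also use \emph{Karamata's Tauberian theorem} \cite[Theorem~1.7.1]{BGT}. If $U$ is a measure on $[0,\infty)$ with finite Laplace transform, $k\ge1$ is an integer and $A\in[0,\infty)$, then
\begin{equation}\label{eq:karamata}
\lim_{\lambda\downarrow0}\frac{\lambda^k}{k!}\int e^{-\lambda s}\,U(ds)=A
\quad\Longleftrightarrow\quad
\lim_{s\to\infty}s^{-k}\,U([0,s])=A.
\end{equation}

\section{General Convergence Results}\label{sec:general}

\subsection{Nondegeneracy Is Automatic}

\begin{lem}[\textsc{Exceptional Levels}]\label{lem:levels}
Let $g$ be a continuous real function on a separable metric space. Then $\{g\le a\}=\overline{\{g<a\}}$ for all but countably many $a\in\R$.
\end{lem}

\begin{proof}
Fix a countable base of open sets. Suppose that $g(x)\le a$ and $x\notin\overline{\{g<a\}}$. Then $g\ge a$ on some basic set $O\ni x$, so $a=\inf_Og$. There are only countably many such numbers.
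\end{proof}

\begin{prop}[\textsc{Diffuse Delays}]\label{prop:diffuse}
Suppose that $\lambda_n(\iota_{t_n})_*\mu\to\sigma\otimes\beta$ on $H$, where $\sigma$ is a probability measure, and $\beta$ has infinite mass and no atom in $[-\infty,\infty)$. Then the Poisson process $\Phi$ of intensity $\sigma\otimes\beta$ is a.s.\ nondegenerate, and $\PVor(X^{(\lambda_n)})\to\PVor(\Phi)$ in law, jointly with the shifted nuclei.
\end{prop}

\begin{proof}
The process $\Phi$ is a.s.\ admissible. If a point $\theta+\delta$ is added to it, the cell of this point is $\{\theta-m_\Phi\le-\delta\}$ and its strict cell is $\{\theta-m_\Phi<-\delta\}$. Fix $\Phi$ and $\theta$. By Lemma~\ref{lem:levels}, the cell is the closure of the strict cell for all but countably many $\delta$, hence for $\beta$-almost every $\delta$. By Fubini's theorem and the Mecke formula, the expected number of indices $i$ with $C_i\neq\overline{C_i^\circ}$ is zero. Convergence now follows from Skorokhod's representation theorem and Lemma~\ref{lem:stable}.
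\end{proof}

\subsection{The First Two Nuclei}

Let $\Theta_\lambda(x)$ be the direction of the nucleus nearest to $x$. Ties are broken by i.i.d.\ uniform marks in $[0,1]$.

\begin{lem}[\textsc{The Nearest Nucleus}]\label{lem:nearest}
If $\Theta_\lambda(x)$ converges in law to $\nu_x$ as $\lambda\downarrow0$, then $\mu^x_r\to\nu_x$ as $r\to\infty$.
\end{lem}

\begin{proof}
For $z\in E$ and a mark $u$, put $w(z,u)\coloneqq(1-u)F_x(r^-)+uF_x(r)$, where $r=d(x,z)$. This is the $\mu\otimes\mathrm{Leb}$-measure of the set of marked points that precede $(z,u)$. For continuous $\phi\ge0$, the Mecke formula gives
\[
\EE\,\phi(\Theta_\lambda(x))=\lambda\int\phi(d_z)\,e^{-\lambda w(z,u)}\,\mu(dz)\,du.
\]
By \eqref{eq:karamata}, $s^{-1}\int_{\{w\le s\}}\phi(d_z)\,\mu(dz)\,du\to\nu_x(\phi)$.

Taking $\phi=1$ in the display shows that $w$ maps $\mu\otimes\mathrm{Leb}$ to the Lebesgue measure on $[0,\infty)$. For $s=F_x(r)$, the set $\{w\le s\}$ contains $B_r(x)\times[0,1]$, and both sets have measure $s$. So they agree up to a null set, and $\mu_r^x(\phi)\to\nu_x(\phi)$.
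\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a), and let $t_\lambda\coloneqq\inf\{r:\lambda F(r)\ge1\}$. For every $\epsilon>0$ we have $\lambda F(t_\lambda-\epsilon)<1\le\lambda F(t_\lambda)$, so (i) gives $\lambda F(t_\lambda+s)\to e^{bs}$. By Lemma~\ref{lem:product}, the intensities converge to $\nu_0\otimes be^{b\delta}d\delta$. Proposition~\ref{prop:diffuse} gives the last assertion of the theorem. The delays of $\Phi$ are a.s.\ distinct, so the first two shifted nuclei converge in law, and (b) follows.

Assume (b). Lemma~\ref{lem:nearest} gives (ii). Let $q(t)$ be the probability that the limiting gap exceeds $t$. At a continuity point $t>0$ of $q$, the Mecke formula gives
\[
\lambda\int e^{-\lambda F(d(\oo,z)+t)}\mu(dz)=\PP\bigl[d(\oo,\X_2)-d(\oo,\X_1)>t\bigr]\longrightarrow q(t).
\]
By \eqref{eq:karamata}, the function $U(s)\coloneqq\mu\{z:F(d(\oo,z)+t)\le s\}$ satisfies $U(s)/s\to q(t)$, and so does its left limit. For $s=F(r+t)$ we have $U(s^-)\le F(r)\le U(s)$. Hence
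\[
F(r)/F(r+t)\longrightarrow q(t).
\]
It follows that $q(t+t')=q(t)q(t')$ when $t$, $t'$ and $t+t'$ are continuity points, and then for all $t,t'>0$ by right-continuity. The function $q$ is monotone, tends to $0$ at infinity, and is not identically zero on $(0,\infty)$. So $q(t)=e^{-bt}$ for some $b\in(0,\infty)$, which proves (i).
\end{proof}

\subsection{The Flower Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:flower}]
\emph{Step 1: reduction to traces.} We claim that $\Vor(\X)$ converges in law if and only if, for almost every $R$, its trace converges in law in the disjoint union $\bigsqcup_k\mathcal S_{R,k}$.

Let $B^\circ_R$ be the open ball. Call $R$ \emph{regular} for a diagram $\T$ if $C\cap B_R=\overline{C\cap B_R^\circ}$ for all cells $C$. In that case $\tr_R$ is continuous at $\T$. Indeed, let $\T_n\to\T$. Every cell of $\T$ that meets $B_R$ also meets $B_R^\circ$, so the cells of $\T_n$ meeting $B_R$ converge, with multiplicities, to those of $\T$. Moreover, $C_n\to C$ implies
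\[
\overline{C\cap B_R^\circ}\subseteq\liminf(C_n\cap B_R)\subseteq\limsup(C_n\cap B_R)\subseteq C\cap B_R.
\]
By Lemma~\ref{lem:levels}, applied to $d(\oo,\cdot)$ on each cell, all but countably many $R$ are regular for $\T$. So for a random diagram, almost every $R$ is a.s.\ regular. This proves one implication, and identifies the limit of the traces.

Conversely, suppose that the traces converge for almost every $R$. Then $N_R(\oo)$ is tight for every $R$, so $\Vor(\X)$ is tight as $\lambda\downarrow0$. By the above, any two subsequential limits have traces with the same law for almost every $R$. Since $\tr_R\T\to\T$ as $R\to\infty$, the two limits have the same law.

\emph{Step 2: the law of a trace.} Let $\zz$ be a $k$-tuple of points of $\X$. We claim that $\zz$ lists exactly the nuclei whose cells meet $B_R$ if and only if $\zz$ is $R$-visible and $\X\setminus\zz$ has no point in $W_R(\zz)$. Indeed, under either condition, $d(x,\X)=\min_id(x,z_i)$ for all $x\in B_R$. Given this, the cell of a nucleus meets $B_R$ if and only if the nucleus lies in $W_R(\zz)$.

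In this situation $\tr_R\Vor(\X)=\tr_R\Vor(\zz)$. So, for continuous $\psi\geq0$ on $\mathcal S_{R,k}$, the Mecke formula gives
\begin{equation}\label{eq:flower}
\EE\bigl[\psi(\tr_R\Vor(\X));\,N_R(\oo)=k\bigr]
=\frac{\lambda^k}{k!}\int_{R\text{-visible}}\psi(\tr_R\Vor(\zz))\,e^{-\lambda\mu(W_R(\zz))}\,\mu^{\otimes k}(d\zz).
\end{equation}
By \eqref{eq:karamata}, this converges as $\lambda\downarrow0$ if and only if $Q^s_{R,k}(\psi)$ has a finite limit as $s\to\infty$, and the two limits are equal. Finally, probability measures on $\bigsqcup_k\mathcal S_{R,k}$ converge weakly if and only if their restrictions to each $\mathcal S_{R,k}$ converge and the limiting masses add up to $1$.
\end{proof}

The case $k=1$ already has a useful consequence. It bounds a probability from below by the \emph{upper} limit of a volume ratio.

\begin{cor}[\textsc{Balls Inside One Cell}]\label{cor:onecell}
Suppose that $\Vor(\X)$ converges in law, and let $x\in E$. Then, for almost every $R>0$, the limit satisfies
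\begin{equation}\label{eq:onecell}
\PP[N_R(x)=1]\ \ge\ \limsup_{r\to\infty}\frac{F_x(r)}{F_x(r+2R)}.
\end{equation}
If \eqref{G} holds, then $x$ a.s.\ belongs to exactly one cell of the limit.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:flower} with $x$ as the origin. Every single point $z$ is $R$-visible, and $W_R(z)\subseteq B_{r+2R}(x)$ for $z\in B_r(x)$. So, for $s=F_x(r+2R)$, the mass of $Q^s_{R,1}$ is at least $F_x(r)/F_x(r+2R)$. This proves \eqref{eq:onecell}.

Under \eqref{G}, there is $\kappa$ with $F_x(r)=O(e^{\kappa r})$. The right side of \eqref{eq:onecell} is then at least $e^{-2\kappa R}$, since otherwise $F_x$ would grow at a larger exponential rate. Let $R\downarrow0$.
\end{proof}

\section{On Pointed Diagrams of Connected Spaces}\label{sec:pointed}

In this section we prove Theorem~\ref{thm:pointed}. The idea is that convergence of the pointed diagrams forces balls to equidistribute around \emph{every} center, and that comparing different centers yields a functional equation for the volume.

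\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
(a)$\Rightarrow$(b). Condition (i) implies \eqref{G}, and the proof of Theorem~\ref{thm:main} gives $\PVor(\X)\to\PVor(\Phi)$. Order $\Phi=(f_i)_i$ by delay, and choose $x$ such that $\theta(x)$ is not $\nu_0$-a.s.\ constant. The directions are i.i.d.\ and independent of the delays, and the first gap is arbitrarily small with positive probability. So $f_2(x)<f_1(x)$ with positive probability. On this event, the cells containing $\oo$ and $x$ have different directions.

(b)$\Rightarrow$(a). Since $\bar E$ is compact, the unpointed diagrams converge too.

\emph{Step 1: for each $x\in E$, the measures $\mu^x_r$ converge to some $\nu_x$.} By Corollary~\ref{cor:onecell}, $x$ a.s.\ lies in exactly one cell of the limit. If a sequence of pointed diagrams converges to one with this property, then eventually exactly one of their cells contains $x$, and its direction converges. Hence $\Theta_\lambda(x)$ converges in law, and Lemma~\ref{lem:nearest} applies. In particular, (ii) holds with $\nu_0=\nu_\oo$.

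\emph{Step 2: $\nu_0$ is not a Dirac mass.} Suppose that it is concentrated at $\theta$. Fix $L,R>0$ and put $t\coloneqq\inf\{r:\lambda F(r)\ge L\}$. With probability at least $1-e^{-L}$ there is a nucleus in $B_t$, and then by \eqref{eq:local} all cells meeting $B_R$ have their nuclei in $B_{t+2R}$. By \eqref{G}, $\lambda F(t+2R)$ stays bounded as $\lambda\downarrow0$. So the mean number of nuclei in $B_{t+2R}$ with direction outside a given neighborhood of $\theta$ tends to $0$. As $L$ and $R$ are arbitrary, all cells of the limit a.s.\ have direction $\theta$. This contradicts (b).

\emph{Step 3: a functional equation.} Let $r_n\to\infty$. By \eqref{G} and Helly's theorem, we may pass to a subsequence along which $F(r_n+s)/F(r_n)\to V(s)$ at all continuity points of a nondecreasing, right-continuous function $V:\R\to(0,\infty)$. By Lemma~\ref{lem:product}, $F(r_n)^{-1}(\iota_{r_n})_*\mu\to\nu_0\otimes dV$.

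Fix $x\in E$. The ball $B_{r_n+t}(x)$ is the preimage under $\iota_{r_n}$ of the compact set $\{\theta(x)+\delta\le t\}\subseteq H$. For all but countably many $t$, the boundary of this set is null for the limit measure. For such $t$ and continuous $\phi$,
\[
\frac{F_x(r_n+t)}{F(r_n)}\,\mu^x_{r_n+t}(\phi)\longrightarrow\int\phi(\theta)\,V(t-\theta(x))\,\nu_0(d\theta).
\]
Put $V_x(t)\coloneqq\int V(t-\theta(x))\,\nu_0(d\theta)$. By Step~1 and the case $\phi=1$, the left side also tends to $V_x(t)\nu_x(\phi)$. Therefore $\nu_x$ has a positive density $\rho_x$ with respect to $\nu_0$, and for $\nu_0$-almost every $\theta$,
\begin{equation}\label{eq:functional}
V(t-\theta(x))=V_x(t)\,\rho_x(\theta)\qquad\text{for all }t\in\R.
\end{equation}
Here we first use a countable dense set of $t$, and then right-continuity. Note that $\rho_x$ does not depend on the sequence $(r_n)$.

\emph{Step 4: solving the equation.} Let $S\subseteq E$ be countable and dense. By Step~2, there are $\theta\ne\theta'$ which both satisfy \eqref{eq:functional} for all $x\in S$. With $a(x)\coloneqq\theta'(x)-\theta(x)$, we get
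\begin{equation}\label{eq:ratio}
V(t+a(x))=\frac{\rho_x(\theta)}{\rho_x(\theta')}\,V(t)\qquad(t\in\R,\ x\in S).
\end{equation}
The numbers $c$ for which $V(\cdot+c)/V$ is constant form a subgroup of $\R$, which contains $a(S)$. Since $E$ is connected and $a$ is continuous and nonconstant, $a(S)$ is dense in a nondegenerate interval. So the subgroup is dense. On it, $c\mapsto\log(V(c)/V(0))$ is additive and nondecreasing, hence equal to $bc$ for some $b\ge0$. By monotonicity, $V(t)=V(0)e^{bt}$ for all $t$. In particular $V$ is continuous, so $V(0)=1$.

Given two subsequential limits $V$, we may choose $\theta,\theta'$ that work for both, and $x\in S$ with $a(x)\ne0$. Then \eqref{eq:ratio} shows that the two values of $b$ agree. Hence $F(r+t)/F(r)\to e^{bt}$ as $r\to\infty$. If $b$ were $0$, then \eqref{eq:onecell} would show that the limit is a.s.\ trivial, contradicting (b). So (i) holds.
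\end{proof}

To apply Theorem~\ref{thm:pointed} when only the unpointed diagrams are known to converge, we use the following observation.

\begin{lem}[\textsc{From Diagrams to Pointed Diagrams}]\label{lem:glue}
Suppose that $\Vor(\X)$ converges in law. Suppose also that any two subsequential limits of $\PVor(\X)$, if coupled so as to have the same unpointed diagram, are a.s.\ equal. Then $\PVor(\X)$ converges in law.
\end{lem}

\begin{proof}
The pointed diagrams are tight because $\bar E$ is compact. Any two subsequential limits have unpointed diagrams with the same law. Sample this diagram first, and then each limit from its conditional law. By assumption the two results are a.s.\ equal, so the two limits have the same law.
\end{proof}

\section{On the IPVT of CAT(0) Spaces}\label{sec:cat0}

In this section $E$ is a proper CAT(0) space. We use the following facts from \cite[Chapter~II.8]{BH}. The compact set $\partial E$ is the visual boundary, and its elements are the Busemann functions vanishing at $\oo$. These functions are convex. For $\theta\in\partial E$ and $y\in E$, the minimum of $\theta$ on $B_t(y)$ is $\theta(y)-t$, and it is attained only on the ray from $y$ to $\theta$. For an isometry $g$, the function $\theta\circ g-\theta(g\oo)$ is again in $\partial E$.

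\subsection{Finitely Many Test Rays}

\begin{lem}[\textsc{Test Rays}]\label{lem:rays}
Let $E$ be noncompact, with cocompact isometry group, and let $\epsilon>0$. There are finitely many geodesic rays $\sigma_1,\dots,\sigma_k$ from $\oo$, and a number $t_0$, such that
\[
\max_j\eta(\sigma_j(t))\ge(1-\epsilon)t\qquad\text{for all }\eta\in\partial E\text{ and all }t\ge t_0.
\]
\end{lem}

\begin{proof}
Every $\eta\in\partial E$ has an antipode, that is, a boundary point at angular distance $\pi$ from it. This is clear if geodesics are extendable. In general, it follows from two known results. By \cite[Theorem~C]{Kle99}, the Tits boundary of $E$, which is CAT(1), has finite geometric dimension $\ell$ and contains an isometric copy of the round sphere $S^\ell$. By \cite[Lemma~3.1]{BL05}, every point of an $\ell$-dimensional CAT(1) space is at distance at least $\pi$ from some point of any such sphere.

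Let $\gamma$ and $\sigma$ be the rays from $\oo$ to $\eta$ and to an antipode of $\eta$. The comparison angle $\alpha(s,t)$ at $\oo$ between $\gamma(s)$ and $\sigma(t)$ is nondecreasing in each variable and tends to $\pi$ \cite[II.9.8]{BH}. By the law of cosines,
\[
\eta(\sigma(t))=\lim_{s\to\infty}\bigl(d(\gamma(s),\sigma(t))-s\bigr)=-t\cos\alpha(\infty,t).
\]
So $\eta(\sigma(t))>(1-\epsilon)t$ for some $t>0$. This inequality also holds for all $\eta'$ near $\eta$. It then persists for all larger $t$, because $\eta'(\sigma(t))/t$ is nondecreasing by convexity. We conclude by compactness of $\partial E$.
\end{proof}

\subsection{Cocompact Spaces}

Let $(E,\mu)$ be cocompact, and let $\Gamma$ be its group of $\mu$-preserving isometries. Fix $D>0$ with $\Gamma B_D=E$ and $F(D)>0$. Then
\begin{equation}\label{eq:uniform}
F(r-D)\le F_x(r)\le F(r+D)\qquad(x\in E).
\end{equation}
Let $x_1,\dots,x_K$ be a $1$-net of $B_{D+2}$. Since $E$ is geodesic, the balls $B_{r-D}(x_j)$ cover $B_{r+1}$ for $r\ge D+1$. So $F(r+1)\le KF(r)$ for such $r$, and \eqref{G} holds.

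Say that $\eta\in\partial E$ \dfn{fits} a set $C\subseteq E$ if
\[
\limsup_{R\to\infty}\ \frac1R\sup_{C\cap B_R}\eta\ \le\ 0.
\]

\begin{prop}[\textsc{A Cell Determines Its Direction}]\label{prop:rigid}
Let $(E,\mu)$ be a cocompact CAT(0) space such that $\liminf_rF(r+r_0)/F(r)>1$ for some $r_0>0$. Consider any subsequential limit of $\PVor(\X)$ as $\lambda\downarrow 0$. Almost surely, for each of its pointed cells $(\theta,C)$, the direction $\theta$ is the only point of $\partial E$ that fits $C$. Moreover, with positive probability two cells have different directions.
\end{prop}

\begin{proof}
\emph{Step 1: the limiting nuclei.} By assumption, there are $a,c>0$ with $F(r+s)\ge ce^{as}F(r)$ for all large $r$ and all $s\ge0$. Let $t_\lambda\coloneqq\inf\{r:\lambda F(r)\ge1\}$, so that $1\le\lambda F(t_\lambda)\le K$ for small $\lambda$. By \eqref{G}, we may pass to a further subsequence along which $\lambda(\iota_{t_\lambda})_*\mu$ converges to a measure $\nu$ on $H$.

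The set $\{f:f(x)<-s\}$ is open in $H$, and $\{f:f(x)\le s\}$ is compact. So \eqref{eq:uniform} and the portmanteau theorem give a constant $M$ such that
\begin{equation}\label{eq:tails}
\nu\{f:f(x)<-s\}\le Me^{-as},\qquad\nu\{f:f(x)\le s\}\ge M^{-1}e^{as}\qquad(x\in E,\ s\ge D).
\end{equation}
In particular, $\nu$ is infinite and has no mass at delay $-\infty$. It is carried by $\partial E\times\R$, because $\lambda\mu(B_R)\to0$ for each $R$.

Let $\Phi=(f_i)_i=(\theta_i+\delta_i)_i$ be Poisson with intensity $\nu$. Along a further subsequence, the shifted nuclei and the pointed diagrams converge jointly. By Skorokhod's theorem and Lemma~\ref{lem:stable}, our limit has the form $\{(\theta_i,C_i'):C'_i\neq\emptyset\}$, with $C_i^\circ\subseteq C_i'\subseteq C_i$.

\emph{Step 2: $\theta_i$ fits $C_i'$.} By \eqref{eq:uniform}, a maximal $5D$-separated subset of $B_n$ has at most $F(n+2D)/F(D)=e^{O(n)}$ points. By \eqref{eq:tails}, for large $n$ each of these points $x$ satisfies
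\[
\PP[m_\Phi(x)>\sqrt n]\le\exp\bigl(-M^{-1}e^{a\sqrt n}\bigr).
\]
By the Borel--Cantelli lemma, a.s.\ $m_\Phi\le\sqrt n+5D$ on $B_n$ for all large $n$. Since $\theta_i=m_\Phi-\delta_i$ on $C_i'$, the claim follows.

\emph{Step 3: cells contain test points.} Fix a rational $\epsilon\in(0,1/2)$, and take the rays $\sigma_1,\dots,\sigma_k$ of Lemma~\ref{lem:rays}. Let $f=\theta+\delta\in\partial E\times\R$, and let $\gamma$ be the ray from $\oo$ to $\theta$. Choose $g_n\in\Gamma$ with $d(g_n\oo,\gamma(n))\le D+1$. This can be done measurably in $\theta$, by taking the first suitable element of a fixed countable subset of $\Gamma$. Put
\[
y_{n,j}\coloneqq g_n\sigma_j((1-2\epsilon)n).
\]
Then $f(y_{n,j})\le\delta+D+1-2\epsilon n<-\epsilon n$ for large $n$. On the other hand, by \eqref{eq:tails}, for large $n$,
\[
\PP\bigl[m_\Phi(y_{n,j})<-\epsilon n\text{ for some }j\bigr]\le kMe^{-a\epsilon n},
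\]
which is summable. So if $f$ is added to $\Phi$, its strict cell a.s.\ contains $y_{n,1},\dots,y_{n,k}$ for all large $n$. By the Mecke formula, a.s.\ every $f_i\in\Phi$ has this property, for every rational $\epsilon$. In particular, all the sets $C_i'$ are nonempty.

\emph{Step 4: nothing else fits $C_i'$.} Suppose that $\eta\in\partial E$ fits $C_i'$, and use the notation of Step~3 with $f=f_i$. For large $n$, the points $y_{n,j}$ lie in $C_i'\cap B_{2n+D+1}$, so $\max_j\eta(y_{n,j})\le o(n)$. Lemma~\ref{lem:rays}, applied to $\eta\circ g_n-\eta(g_n\oo)$, gives
\[
\max_j\eta(y_{n,j})\ \ge\ \eta(\gamma(n))-D-1+(1-\epsilon)(1-2\epsilon)n.
\]
As $\epsilon$ is arbitrary, $\limsup_n\eta(\gamma(n))/n\le-1$. But $\eta(\gamma(t))/t$ is nondecreasing and at least $-1$. Hence $\eta(\gamma(t))=-t$ for all $t$. So $\gamma$ is the ray from $\oo$ to $\eta$, and $\eta=\theta_i$.

\emph{Step 5: two directions occur.} Otherwise, since all the $C_i'$ are nonempty, $\nu$ is carried by $\{\theta\}\times\R$ for a single $\theta$. Let $\gamma$ be the ray from $\oo$ to $\theta$. Then $\nu\{f:f(\gamma(n))<-D\}=\nu\{\delta<n-D\}\to\infty$, which contradicts \eqref{eq:tails}.
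\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat0}]
If (i) and (ii) hold, the diagrams converge by Theorem~\ref{thm:main}, and the limit is not a.s.\ trivial by Proposition~\ref{prop:rigid}.

Conversely, suppose that the diagrams converge to a limit which is not a.s.\ trivial. Then $\PP[N_R(\oo)=1]<1$ for all large $R$. By \eqref{eq:onecell}, $\liminf_rF(r+2R)/F(r)>1$ for some $R$. So Proposition~\ref{prop:rigid} applies: in every subsequential limit of the pointed diagrams, the directions are obtained from the cells by one and the same rule. By Lemma~\ref{lem:glue}, the pointed diagrams converge, and the limit has two different directions with positive probability. Since \eqref{G} holds, Theorem~\ref{thm:pointed} gives (i) and (ii).
\end{proof}

\subsection{Hadamard Manifolds}

Let $E$ be a Hadamard manifold of dimension $n\ge2$. Its Busemann functions are $C^1$, and $-\nabla\theta(x)$ is the unit vector at $x$ pointing to $\theta$. So distinct boundary points have distinct gradients at every point. The tangent cone of a set $C$ at $x$ is the set of limits of $\exp_x^{-1}(y_k)/t_k$, where $y_k\in C$ and $t_k\downarrow0$.

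\begin{defn}[\textsc{Vertex}]\label{def:vertex}
A point $x$ is a \textbf{vertex} of a diagram if it lies in exactly $n+1$ cells $C_0,\dots,C_n$, and there are affinely independent unit vectors $u_0,\dots,u_n\in T_xE$ such that the tangent cone of $C_i$ at $x$ is
\[
K_i\coloneqq\{v:\langle u_i-u_j,v\rangle\ge0\text{ for all }j\}.
\]
\end{defn}

Call a pointed diagram $(\theta_i,C_i)_i$, with all $\theta_i\in\partial E$, \dfn{consistent} if:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} there are real numbers $\delta_i$ such that $f_i\coloneqq\theta_i+\delta_i$ satisfies $f_i\le f_j$ on $C_i$, for all $i,j$;
\item\label{C2} for every $y\in C_i$, the ray from $y$ to $\theta_i$ lies in $C_i$.
\end{enumerate}

\begin{lem}[\textsc{One Vertex Determines All Directions}]\label{lem:vertex}
If two consistent pointed diagrams $(\theta_i,C_i)_i$ and $(\theta'_i,C_i)_i$ have the same cells, and there is a vertex, then $\theta_i=\theta_i'$ for all $i$.
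\end{lem}

\begin{proof}
\emph{At the vertex.} Use the notation of Definition~\ref{def:vertex}, and put $v_i\coloneqq-\nabla\theta_i(x)$ for $0\le i\le n$. By \ref{C1}, $f_i(x)=f_j(x)$, and the linear form $\langle v_i-v_j,\cdot\rangle$ is nonnegative on $K_i$ and nonpositive on $K_j$. The cone $K_i\cap K_j$ spans the hyperplane $(u_i-u_j)^\perp$. So $v_i-v_j=s_{ij}(u_i-u_j)$ with $s_{ij}\ge0$. Summing around triples of indices and using affine independence, we see that all the $s_{ij}$ are equal to some $s$. Thus $v_i=su_i+w$ for a fixed vector $w$.

If $s=0$, then \ref{C2} shows that the unit vector $w$ lies in $\bigcap_iK_i=\{0\}$, which is absurd. So $s>0$. Since $|v_i|=|u_i|=1$, the product $\langle u_i,w\rangle$ does not depend on $i$. Hence $w=0$ and $s=1$, that is, $v_i=u_i$. The same holds for $\theta_i'$, so $\theta_i=\theta_i'$ for $0\le i\le n$.

\emph{Away from the vertex.} Let $I\coloneqq\{i:\theta_i=\theta'_i\}$, and let $f_i$ and $f_i'$ be given by \ref{C1}. We claim that
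\begin{equation}\label{eq:distinct}
i\in I,\ \ j\notin I,\ \ C_i\cap C_j\ne\emptyset\quad\Longrightarrow\quad\theta_i,\ \theta_j,\ \theta_j'\text{ are distinct}.
\end{equation}
Suppose that $\theta_j=\theta_i$, and let $\gamma$ be the ray from some $y\in C_i\cap C_j$ to $\theta_i$. It lies in $C_j$ by \ref{C2}, so $f_j'(\gamma(t))\le f_i'(\gamma(t))=f'_j(y)-t$. Hence $\theta'_j=\theta_i=\theta_j$, which contradicts $j\notin I$. The case $\theta_j'=\theta_i$ is symmetric. This proves \eqref{eq:distinct}.

Three distinct unit vectors never lie on an affine line. So, for $i,j$ as in \eqref{eq:distinct}, the map $(f_i-f_j,\,f_i'-f_j')$ is a $C^1$ submersion to $\R^2$, and it vanishes on $C_i\cap C_j$. The closed sets $Z\coloneqq\bigcup_{i\in I}C_i$ and $Z'\coloneqq\bigcup_{j\notin I}C_j$ cover $E$, and $Z\cap Z'$ lies in countably many $C^1$ submanifolds of codimension two. A closed set of zero $(n-1)$-dimensional Hausdorff measure does not disconnect $E$. So one of the open sets $Z\setminus Z'$ and $Z'\setminus Z$ is empty. The first contains the vertex, hence $Z'\subseteq Z$.

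Suppose that there is some $j\notin I$. Take $y\in C_j$, and let $y_1$ be at distance $1$ from $y$ on the ray to $\theta_j$. Then $y_1\in C_j\cap C_i$ for some $i\in I$, and
\[
f_i(y_1)=f_j(y_1)=f_j(y)-1\le f_i(y)-1.
\]
So $y_1$ is also on the ray from $y$ to $\theta_i$. Geodesics do not branch, so $\theta_i=\theta_j$. This contradicts \eqref{eq:distinct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
We first check that every subsequential limit $(\theta_i,C_i)_i$ of $\PVor(\X)$ is a.s.\ consistent. Its directions lie in $\partial E$, because $\PP[\X\cap B_R\ne\emptyset]\to0$ for each $R$. By Skorokhod's theorem, we may assume that it is the a.s.\ limit of the pointed diagrams of configurations $X_k$. For each $i$, there are then nuclei $z^k_i\in X_k$ whose pointed cells converge to $(\theta_i,C_i)$.

By \eqref{eq:local}, the numbers $d(\oo,z_i^k)-d(\oo,X_k)$ are bounded in $k$. Along a diagonal subsequence they converge to numbers $\delta_i$, and these satisfy \ref{C1}. A Voronoi cell contains the segment from any of its points to its nucleus, which gives \ref{C2} in the limit.

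By Lemmas~\ref{lem:vertex} and~\ref{lem:glue}, the pointed diagrams converge. The cells at a vertex have different directions, since $v_i=u_i$ in the proof of Lemma~\ref{lem:vertex}. Theorem~\ref{thm:pointed} now gives (i) and (ii).
\end{proof}

\section{Examples and Sharpness of the General Results}\label{sec:ex}

We first prove Proposition~\ref{prop:counter}. The nuclei will lie on two curves. The angle between the curves and the growth rate of the measure both oscillate slowly, and their effects on the diagram cancel.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
For $\tau\ge1$, put
\[
\alpha(\tau)\coloneqq\frac\pi4+\frac\pi{12}\sin(\log\tau),\qquad
r(\tau)\coloneqq\int_1^\tau\sin\alpha(u)\,du,\qquad
z_\pm(\tau)\coloneqq r(\tau)\bigl(\pm\sin\alpha(\tau),\cos\alpha(\tau)\bigr).
\]
Let $\mu$ be the sum of the images of $e^\tau d\tau$ under $z_+$ and $z_-$, and let $\oo=0$. Then $F(r(\tau))=2(e^\tau-e)$ and $r'\ge1/2$, so \eqref{G} holds.

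Let $\lambda_n=e^{-\tau_n}\to0$ and $t_n\coloneqq r(\tau_n)$. Pass to a subsequence along which $\alpha(\tau_n)\to a\in[\pi/6,\pi/3]$. The substitution $\tau=\tau_n+u$ turns $\lambda_ne^\tau d\tau$ into $e^udu$. Since $\alpha'\to0$, the function $\iota_{t_n}(z_\pm(\tau_n+u))$ converges to
\[
f_{\pm,u}(x_1,x_2)\coloneqq(u\mp x_1)\sin a-x_2\cos a.
\]
Its delay is at least $u/2$ when $u\ge0$. So, by dominated convergence, $\lambda_n(\iota_{t_n})_*\mu\to\sigma_a\otimes\beta_a$, where $\sigma_a$ is uniform on the two directions $f_{\pm,0}$, and $\beta_a([-\infty,s])=2e^{s/\sin a}$.

By Proposition~\ref{prop:diffuse}, the diagrams converge along this subsequence. In the limit, for each sign only the nucleus with the smallest $u$ has a nonempty cell. The two smallest values are $\log e_+$ and $\log e_-$, where $e_\pm$ are independent standard exponential variables. So the limit consists of the two half-planes bounded by the line
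\[
x_1=\tfrac12\log(e_+/e_-).
\]
This law does not depend on $a$, so $\Vor(\X)$ converges as $\lambda\downarrow0$. However, $F(t_n+s)/F(t_n)\to e^{s/\sin a}$ and $\mu^\oo_{t_n}\to\sigma_a$, and every $a\in[\pi/6,\pi/3]$ occurs. Hence (i) and (ii) both fail.
\end{proof}

This example shows that Theorem~\ref{thm:cat0} needs the isometries to preserve $\mu$, and that Theorem~\ref{thm:hadamard} needs the vertex. The next two examples concern the other hypotheses.

\begin{example}[\textsc{A Homogeneous Space}]
Equip the hyperbolic plane with its area measure and with the square root of its usual distance. The Voronoi diagrams are unchanged, so they converge to a nontrivial limit. But $F(r)\sim\pi e^{r^2}$, so (i) fails. Thus cocompactness alone is not enough in Theorem~\ref{thm:cat0}.
\end{example}

\begin{example}[\textsc{Fast Growth}]
In $\R^2$, let $\mu$ have density $e^{r^2}dr$ on each of three rays from the origin at mutual angles $2\pi/3$. The distances to the first nuclei on the three rays differ by $o(1)$ in probability, and the cells of all other nuclei leave every compact set. So the limit consists of three fixed sectors, which meet at a vertex, while (i) fails. Thus \eqref{G} is needed in Theorems~\ref{thm:pointed} and~\ref{thm:hadamard}.
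\end{example}

\section{Problems and Future Directions}\label{sec:problems}

\begin{question}[\textsc{Cocompact Geodesic Spaces}]
Does Theorem~\ref{thm:cat0} hold for every cocompact geodesic space? Theorem~\ref{thm:pointed} and the estimates \eqref{eq:tails} do not use curvature. What is missing is a rule that recovers a horofunction from its cell. The rule of Proposition~\ref{prop:rigid} cannot separate two horofunctions whose difference is bounded.
\end{question}

\begin{question}[\textsc{Limits Without Vertices}]
On a Hadamard manifold with sectional curvature at most $-1$, can the vertex assumption in Theorem~\ref{thm:hadamard} be replaced by nontriviality of the limit?
\end{question}

\end{document}
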